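\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\XX{{\mathbb X}}
\def\ZZ{{\mathbb Z}}
\def\g{{\gamma}}
\def\G{{\Gamma}}
\def\Acal{{\mathcal A}}
\def\Gcal{{\mathcal G}}
\def\Iscr{{\mathscr I}}
\def\Pscr{{\mathscr P}}
\def\Cfrak{{\mathfrak C}}
\def\Sfrak{{\mathfrak S}}
\def\Ufrak{{\mathfrak U}}
\def\Vfrak{{\mathfrak V}}
\def\Wfrak{{\mathfrak W}}
\def\ufrak{{\mathfrak u}}
\def\bb{{\mathit{bb}}}
\def\bs{\backslash}
\newcommand\hocolim{\operatorname{hocolim}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Star{\operatorname{Star}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
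\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Baily-Borel homotopy types from a triangulation]{The homotopy type of a Baily-Borel compactification from a triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Looijenga identified the stacky homotopy type of a Baily-Borel compactification with that of a category made out of rational parabolic subgroups. We give a short proof of their theorem, valid for every arithmetic group. The charts are the open stars of a triangulation, and Quillen's Theorem A reduces the identification to the contractibility of the rational boundary components.
\end{abstract}

\maketitle

\section*{Introduction}
Charney and Lee \cite{charneylee} found a small category whose classifying space has the rational homology of the Satake compactification of $\Acal_g$. Chen and Looijenga \cite[Thm.~3.3]{CL} extended this to the Baily-Borel compactification $\G\bs\XX^\bb$ of any arithmetic quotient of a bounded symmetric domain, and refined it to a statement about what they call a stacky homotopy type. The purpose of this note is to give a simpler proof of that result, which is Theorem \ref{thm:main} below.

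The proof in \cite{CL}, the only one we know of in this generality, rests on a system of neighborhoods of entire boundary components. These must be disjoint for incomparable components, and for each chain of components their intersection must be contractible modulo a link group. The verification involves geodesic retractions, the linear and nonlinear projections between the cones of two comparable parabolic subgroups, and the action of the unipotent radical of the one on the cone of the other.

We avoid all of this. We triangulate $\G\bs\XX^\bb$ and lift the triangulation to $\XX^\bb$. The open stars give charts which are contractible because they are cones, and whose groups are finite. The category of these charts maps to the Charney-Lee category, and we apply Theorem A to the categories \emph{under} an object. The point is that the groups then cancel (Lemma \ref{lemma:fiber}). What is left under a boundary component is the poset of simplices in its closure, and by the nerve theorem this has the homotopy type of the component itself. The geometry that enters here is local and concerns one stratum at a time (Lemma \ref{lemma:trace}). In exchange we use two classical facts: $\G\bs\XX^\bb$ is a projective variety, and projective varieties can be triangulated. From \cite{CL} we take definitions only.

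The closest later work is that of {\O}rsnes Jansen \cite{jansen} and of Clausen and {\O}rsnes Jansen \cite{CJ}, who determine the exit path category of the reductive Borel-Serre compactification for a neat group, by means of homotopy links and by gluing pieces whose exit path categories are posets, respectively. Replacing the hypotheses of \cite{CL} by local ones is an idea found in \cite{jansen}, where orbispaces are excluded. So is the general form of the categories $\Wfrak(A)$ below. Encoding a triangulated orbifold by a category of finite groups goes back to Haefliger \cite{haefliger} and Moerdijk-Pronk \cite{MP}, and lifting a triangulation to a branched cover to Fox \cite{fox}.

Section 1 is purely topological. Section 2 applies it to $\XX^\bb$.
\\

\emph{Notational conventions.} A subscript to a group, as in $\G_x$, indicates a stabilizer. We write $|B\Cfrak|$ for the classifying space of a small category $\Cfrak$, and apply homotopical terms to categories and functors through this construction. Posets and groups are viewed as categories. Simplices are always \emph{open} simplices.

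\section{The atlas of a triangulation}

We shall use two standard tools.
\begin{enumerate}
\item[(A)] \emph{Quillen's Theorem A} \cite[\S 1]{quillen}. A functor $\Phi:\Cfrak\to\Cfrak'$ is a homotopy equivalence if for each object $c'$ of $\Cfrak'$ the category $c'\bs\Phi$ of pairs $(c,\,c'\to\Phi c)$ is contractible.
\item[(N)] \emph{The nerve theorem} (a case of \cite[Thm.~A.3.1]{lurie}; see also \cite[Thm.~6]{mccord}). Let $a\mapsto Z_a$ be an order preserving map from a poset $A$ to the contractible open subsets of a space $Z$. Suppose that for each $z\in Z$ the set $\{a : z\in Z_a\}$ has a least element. Then both maps $|BA|\leftarrow\hocolim_A Z_a\to Z$ are weak equivalences.
\end{enumerate}

In categorical terms, a \emph{principal Grothendieck-Leray atlas} on a space $Y$ \cite[Def.~1.2]{CL} consists of a locally finite open covering $(V_\alpha)$ closed under nonempty finite intersections, a category $\Ufrak$ whose objects are the indices, and a functor $\alpha\mapsto U_\alpha$ from $\Ufrak$ to contractible spaces over $Y$, subject to three conditions.
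\begin{enumerate}
\item[(1)] $F_\alpha:=\Hom(\alpha,\alpha)$ is a group. It acts properly discontinuously on $U_\alpha$, a subgroup of finite index acts freely, and $F_\alpha\bs U_\alpha=V_\alpha$.
\item[(2)] $\Hom(\alpha,\beta)$ is a principal $F_\beta$-set if $V_\alpha\subset V_\beta$, and is empty otherwise.
\item[(3)] For $j:\alpha\to\beta$, the homomorphism $\phi:F_\alpha\to F_\beta$ defined by $jg=\phi(g)j$ maps the stabilizer of each $u\in U_\alpha$ onto that of $j(u)$.
\end{enumerate}
The homotopy orbit spaces of the $F_\alpha$-spaces $U_\alpha$ glue to $\hocolim_\Ufrak U_\alpha$, the \emph{stacky homotopy type} of the atlas. It maps to $Y$, and its projection to $|B\Ufrak|$ is an equivalence since the $U_\alpha$ are contractible. So the atlas defines a homotopy class $|B\Ufrak|\to Y$.

\subsection*{Posets with link groups}
Let a group $\G$ act on a poset $A$. A system of \emph{link groups} is a family of subgroups $\G^\ell_a\subset\G_a$ such that $\G^\ell_{\g a}=\g\G^\ell_a\g^{-1}$, and $\G^\ell_a\subset\G^\ell_b$ for $a\le b$. It determines a category $\Wfrak(A)$ with object set $A$, in which a morphism $a\to b$ is a coset $[\g]\in\G^\ell_b\bs\G$ with $\g a\le b$. Morphisms are composed by multiplying representatives.

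\begin{lemma}\label{lemma:fiber}
Let $f:A\to\Pscr$ be an equivariant order preserving map of $\G$-posets with link groups, such that $\G^\ell_a=\G^\ell_{f(a)}$ for all $a$. If the poset $A_Q:=\{a : f(a)\ge Q\}$ is contractible for every $Q\in\Pscr$, then the induced functor $\Phi:\Wfrak(A)\to\Wfrak(\Pscr)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
An object of $Q\bs\Phi$ is a pair $(a,[\g])$ with $\g Q\le f(a)$, and it is isomorphic to $(\g^{-1}a,[1])$. A morphism $(a,[1])\to(b,[1])$ is a morphism $[\delta]:a\to b$ with $\delta\in\G^\ell_{f(b)}=\G^\ell_b$. There is exactly one if $a\le b$ and none otherwise. So $Q\bs\Phi$ is equivalent to $A_Q$, and (A) applies.
\end{proof}

\subsection*{Triangulated orbit spaces}
Let $X$ be a space partitioned into strata $X(P)$, indexed by a poset $\Pscr$ in such a way that the closure of $X(Q)$ is $\bigcup_{P\ge Q}X(P)$. Let a discrete group $\G$ act compatibly on $X$ and $\Pscr$, let $\Pscr$ be given link groups, and let $\rho:X\to Y:=\G\bs X$ be the orbit map.

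A \emph{slice} at $x\in X$ is a $\G_x$-invariant open neighborhood $N$ of $x$ with $\g N\cap N=\emptyset$ for $\g\notin\G_x$. A finite triangulation of $Y$ is \emph{adapted} if for each simplex $s$ the map $\rho^{-1}s\to s$ is a covering, necessarily trivial, each of whose sheets lies in a single stratum. One triangulation is \emph{finer} than another if each of its simplices lies in a simplex of the other.

\begin{theorem}\label{thm:general}
Assume that
\begin{enumerate}
\item[(i)] the slices at any point of $X$ form a neighborhood basis of that point,
\item[(ii)] $\G^\ell_P$ is a subgroup of finite index of $\G_x$ for every $x\in X(P)$,
\item[(iii)] each $X(Q)$ is contractible, and each point of its closure has arbitrarily small neighborhoods that meet $X(Q)$ in a contractible set.
\end{enumerate}
Then an adapted triangulation determines a principal Grothendieck-Leray atlas $\Ufrak$ on $Y$ and a functor $\Ufrak\to\Wfrak(\Pscr)$ which is a homotopy equivalence. These restrict to an atlas and a homotopy equivalence for every open $\G$-invariant union of strata.

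The resulting class $|B\Wfrak(\Pscr)|\to Y$ is unchanged if we pass to a finer triangulation. It induces an isomorphism on rational cohomology, and it is a homotopy equivalence if all the indices in \textup{(ii)} equal $1$.
\end{theorem}

We first lift the triangulation. Call the sheets over the simplices \emph{cells}. For cells $\tau,\sigma$ we write $\tau\le\sigma$ if $\sigma\subset\overline\tau$, and then say that $\sigma$ is a \emph{face} of $\tau$. So, as in $\Pscr$, deeper means larger. Put $\Star(\sigma):=\bigcup_{\tau\le\sigma}\tau$. We use the same notation for the simplices of $Y$.

\begin{lemma}\label{lemma:lift}
Assume \textup{(i)}, and let $\sigma$ be a cell over the simplex $s$.
\begin{enumerate}
\item[(a)] The closure of a cell is a union of cells, and $\rho$ maps it homeomorphically onto a closed simplex.
\item[(b)] $\Star(\sigma)$ is open, and $\rho^{-1}\Star(s)$ is the disjoint union of the stars of the cells over $s$.
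\item[(c)] For $x\in\sigma$ there is a $\G_\sigma$-equivariant homotopy $(h_r)_{0\le r\le 1}$ of $\Star(\sigma)$ from the constant map $x$ to the identity, such that $h_r$ maps each cell into itself for $r>0$. Any neighborhood of $x$ contains the image of $h_r$ for small $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in\sigma$ and $y=\rho(x)$. For $0<r\le1$ let $O_r$ be the image of $\Star(s)$ under the homothety $v\mapsto y+r(v-y)$. These open sets form a neighborhood basis of $y$, and they meet each simplex $t\le s$ in a nonempty convex set. Fix a slice $N$ at $x$, and for $r$ so small that $O_r\subset\rho(N)$ put $N_r:=N\cap\rho^{-1}O_r$. Any slice $N'\subset N$ at $x$ equals $N\cap\rho^{-1}\rho(N')$, so by (i) the $N_r$ form a neighborhood basis of $x$. Moreover $\rho^{-1}O_r$ is the disjoint union of the translates of $N_r$, one for each point over $y$.

Let $\tau$ be a cell over a simplex $t\le s$. The set $\tau\cap\rho^{-1}O_r\cong t\cap O_r$ is nonempty and connected. It therefore lies in a single translate $\g N_r$, and one $\g$ serves for all small $r$. Hence $\g x\in\overline\tau$ and $\overline\tau\cap\rho^{-1}O_r\subset\g N_r$. As $y$ can be any point of $\overline t$, the map $\overline\tau\to\overline t$ is bijective with continuous inverse. Over a face of $t$ this inverse is a section of a covering, so its image is a cell. This proves (a).

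In particular each cell over $\Star(s)$ has exactly one face over $s$, which gives the disjoint union in (b). We also saw that a cell meeting $N_r$ has $x$ in its closure. So $N_r\subset\Star(\sigma)$, and since the same holds for the translates,
\begin{equation}\label{eqn:basis}
N_r=\Star(\sigma)\cap\rho^{-1}O_r .
\end{equation}
Thus the star of a cell is a neighborhood of that cell. As $\Star(\tau)\subset\Star(\sigma)$ for $\tau\le\sigma$, stars are open. This proves (b).

Define $h_r$ on each $\tau\le\sigma$ by transporting the homothety through $\overline\tau\cong\overline t$. Only the continuity of $h$ at a point $(z,r)$ needs an argument. Let $\tau$ be the cell containing $h_r(z)$. Then $h$ maps a neighborhood of $(z,r)$ into $\Star(\tau)$: take $\Star(\tau)\times(0,1]$ if $r>0$, and the whole domain if $r=0$. Since $\rho h$ is continuous, the claim follows from \eqref{eqn:basis} applied at $h_r(z)$.
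\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\Sigma$ be the $\G$-poset of cells and define $f:\Sigma\to\Pscr$ by $\sigma\subset X(f(\sigma))$. This map is equivariant and order preserving. As $\rho$ is injective on $\sigma$, we have $\G_\sigma=\G_x$ for $x\in\sigma$. So by (ii) the groups $\G^\ell_\sigma:=\G^\ell_{f(\sigma)}$ are link groups for $\Sigma$, and $F_\sigma:=\G_\sigma/\G^\ell_\sigma$ is finite.

\emph{The atlas.} The sets $\Star(s)$ form a finite open covering of $Y$, closed under nonempty intersections. The spaces $U_\sigma:=\G^\ell_\sigma\bs\Star(\sigma)$ form a functor on $\Wfrak(\Sigma)$, with $[\g]$ acting as $\g$. By Lemma \ref{lemma:lift}, $U_\sigma$ is contractible and $F_\sigma\bs U_\sigma=\Star(\rho\sigma)$, whence (1). A morphism $\tau\to\sigma$ can exist only if $\rho\tau\le\rho\sigma$. In that case $\tau$ has exactly one face in the orbit of $\sigma$, so the $\g$ with $\g\tau\le\sigma$ form one coset in $\G_\sigma\bs\G$, whence (2). For $z\in\Star(\sigma)$ we have $\G_z\subset\G_\sigma$, and the $F_\sigma$-stabilizer of the class of $z$ is the image of $\G_z$, whence (3). So choosing one cell over each simplex gives an atlas $\Ufrak$, and the inclusion $\Ufrak\subset\Wfrak(\Sigma)$ is an equivalence of categories.

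\emph{Its homotopy type.} Let $Q\in\Pscr$, $\sigma\in\Sigma_Q$ and $x\in\sigma$. By (iii), $x$ has a neighborhood $M\subset\Star(\sigma)$ with $M\cap X(Q)$ contractible. For small $\varepsilon>0$, the maps $(h_r)_{\varepsilon\le r\le1}$ deform the identity of $\Star(\sigma)\cap X(Q)$ to a map that factors through $M\cap X(Q)$. Hence $\Star(\sigma)\cap X(Q)$ is contractible. For $z\in X(Q)$, the cell containing $z$ is the least $\sigma\in\Sigma_Q$ with $z\in\Star(\sigma)$. So by (N), $\Sigma_Q$ is weakly equivalent to $X(Q)$, and therefore contractible. By Lemma \ref{lemma:fiber}, $\Wfrak(\Sigma)\to\Wfrak(\Pscr)$ is a homotopy equivalence.

An open $\G$-invariant union of strata contains the star of each of its cells, so both steps apply to it unchanged.

\emph{Rational cohomology.} Let $\Vfrak$ be the poset of simplices of $Y$ and $p:\Ufrak\to\Vfrak$ the projection. The map $\hocolim_\Ufrak U_\sigma\to Y$ factors through $\hocolim_\Vfrak\Star(s)$, so (N) identifies the class $|B\Ufrak|\to Y$ with $|Bp|$. If all $F_\sigma$ are trivial, then $p$ is an isomorphism by (2). In general, the contractible subcomplexes $|B\Vfrak_{\le s}|$ form a finite covering of $|B\Vfrak|$, closed under nonempty intersections. Let $\sigma$ be the chosen cell over $s$ and $i:F_\sigma\to p^{-1}\Vfrak_{\le s}$ the inclusion. By (2), each $\tau\bs i$ is nonempty and has exactly one morphism from any object to any other. So by (A) the preimage of $|B\Vfrak_{\le s}|$ is equivalent to $|BF_\sigma|$, which has the rational cohomology of a point. By Mayer-Vietoris, $|Bp|$ induces an isomorphism on rational cohomology.

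\emph{Refinement.} A finer triangulation is again adapted, and each of its cells $\sigma'\in\Sigma'$ lies in a unique cell $\sigma\in\Sigma$. The map $\sigma'\mapsto\sigma$ is equivariant, and it preserves the order by Lemma \ref{lemma:lift}(a), so that $\Star(\sigma')\subset\Star(\sigma)$. We obtain a functor $\Wfrak(\Sigma')\to\Wfrak(\Sigma)$ over $\Wfrak(\Pscr)$ and natural maps $U_{\sigma'}\to U_\sigma$ over $Y$. Hence the two classes $|B\Wfrak(\Pscr)|\to Y$ agree.
\end{proof}

\section{The case of a Baily-Borel compactification}

Let $\Gcal$ be a connected reductive $\QQ$-group such that $G=\Gcal(\RR)$ has compact center and its symmetric space $\XX$ carries a $G$-invariant complex structure. Let $\G\subset\Gcal(\QQ)$ be arithmetic. As in \cite{CL} we take $\Gcal$ almost $\QQ$-simple. (In general one indexes by products of boundary components, and the argument is the same.) We begin by stating the classical facts that we use.

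\subsection*{Boundary components}
Our reference here is \cite[Ch.~III, \S\S 3, 4]{amrt}. Let $\Pscr$ consist of $G$ and its maximal proper $\QQ$-parabolic subgroups. For $P\in\Pscr$ let $\ufrak_P$ be the Lie algebra of the center of the unipotent radical $R_u(P)$. The relation $\ufrak_Q\subset\ufrak_P$ defines a partial order $Q\le P$ with least element $G$.

Attached to $P$ are a bounded symmetric domain $\XX(P)$, with $\XX(G)=\XX$, and an open convex cone $C_P\subset\ufrak_P$ preserved by the adjoint action of $P$. There is a homeomorphism
\begin{equation}\label{eqn:siegel}
\XX\cong\XX(P)\times C_P\times R_u(P)
\end{equation}
whose first two components $\pi_P:\XX\to\XX(P)$ and $\Iscr_P:\XX\to C_P$ are $P$-equivariant. The fibers of $\pi_P$ are the orbits of the normal subgroup $P^\ell\subset P$, the preimage of the linear (or link) factor of the Levi quotient. We have $G^\ell=\{1\}$, and $Q^\ell\subset P^\ell$ for $Q\le P$. The arithmetic group $(\G\cap P)/(\G\cap P^\ell)$ acts properly on $\XX(P)$. If $\G$ is neat, then this group is torsion free and hence acts freely. Every $\G$ has a neat normal subgroup of finite index \cite[\S 17]{borel}.

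\subsection*{The Satake topology and the orbit space}
The Satake topology on $\XX^\bb=\coprod_{P\in\Pscr}\XX(P)$ is $\Gcal(\QQ)$-invariant and induces the usual topology on each stratum. We use the same description of it as \cite[\S 3]{CL}; see \cite[Ch.~III, \S 6]{amrt}. A neighborhood basis of $x\in\XX(P)$ is given by the sets
\[
M(E,K):=\coprod_{Q\le P}\pi_Q\big(\pi_P^{-1}E\cap\Iscr_P^{-1}K\big),
\]
where $E$ is a contractible open neighborhood of $x$ in $\XX(P)$ and $K$ is a cocore. All we need to know about a cocore is that it is a nonempty open subset of $C_P$ with $K+C_P\subset K$. Note that the closure of $\XX(Q)$ is $\bigcup_{P\ge Q}\XX(P)$.

By the theorems of Baily and Borel \cite[\S\S 4, 10]{BB}, each point of $\XX^\bb$ has a neighborhood basis of slices, and $Y=\G\bs\XX^\bb$ is a projective variety. The images of the $\XX(P)$ partition $Y$ into finitely many locally closed subvarieties, and for $\G'\subset\G$ of finite index the map $\G'\bs\XX^\bb\to Y$ is a finite morphism.

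In particular $Y$ is a compact semialgebraic set. So given finitely many semialgebraic subsets of $Y$, there is a finite semialgebraic triangulation of $Y$ in which each of them is a union of simplices \cite[Thm.~9.2.1]{BCR}.

\begin{definition}[\cite{CL}]
The \emph{Satake category} $\Sfrak_\G$ is the category $\Wfrak(\Pscr)$ for the trivial link groups. The \emph{Charney-Lee category} $\Wfrak_\G$ is the category $\Wfrak(\Pscr)$ for the link groups $\G^\ell_P:=\G\cap P^\ell$.
\end{definition}

In both categories $\G$ is the automorphism group of the object $G$, and passing to cosets defines a functor $\Sfrak_\G\to\Wfrak_\G$.

\begin{theorem}[Chen-Looijenga]\label{thm:main}
The inclusion $\G\subset\Sfrak_\G$ is a homotopy equivalence, so that $|B\Sfrak_\G|$ has the homotopy type of the Deligne-Mumford stack $\G\bs\XX$. The space $\G\bs\XX^\bb$ carries a natural stacky homotopy type represented by $|B\Wfrak_\G|$, and on stacky homotopy types the inclusion $\G\bs\XX\subset\G\bs\XX^\bb$ is represented by $\Sfrak_\G\to\Wfrak_\G$. The associated class $|B\Wfrak_\G|\to\G\bs\XX^\bb$ induces an isomorphism of rational cohomology algebras, and it is a homotopy equivalence if $\G$ is neat.
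\end{theorem}

\begin{example}
For $\G=\Sp_{2g}(\ZZ)$, the poset $\Pscr$ is that of the isotropic subspaces $I\subset\QQ^{2g}$, and $\G^\ell_I$ is the kernel of the action of $\G_I$ on $I^\perp/I$. The assertion on rational cohomology is then the theorem of Charney and Lee.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\Sfrak_\G\to\G$ that forgets the objects is a retraction. The morphisms $1:G\to P$ form a natural transformation from $\Sfrak_\G\to\G\subset\Sfrak_\G$ to the identity, so $\G\subset\Sfrak_\G$ is a homotopy equivalence. Since $\XX$ is contractible, $|B\G|$ is the homotopy type of the quotient stack $\G\bs\XX$.

We apply Theorem \ref{thm:general} to $\XX^\bb$. Condition (i) was recalled above, (ii) follows from the properness of the action of $(\G\cap P)/(\G\cap P^\ell)$, and (iii) follows from the contractibility of a bounded symmetric domain and Lemma \ref{lemma:trace} below. For neat $\G$ the indices in (ii) equal $1$.

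To find an adapted triangulation, choose a neat normal subgroup $\G'\subset\G$ of finite index. Let $m(y)$ be the number of points of $\G'\bs\XX^\bb$ over $y\in Y$, so that $m(\rho x)=[\G:\G'\G_x]$. The level sets of $m$ are semialgebraic and finite in number. Triangulate $Y$ semialgebraically so that each simplex $s$ lies in one level set and in one stratum. Let $x\in\XX(P)$ lie over $s$, and let $N$ be a slice at $x$ contained in $\bigcup_{Q\le P}\XX(Q)$. If $z\in N\cap\rho^{-1}s$ lies in $\XX(Q)$, then $Q\le P$ and $Q$ is conjugate to $P$, so $Q=P$ by dimension. We now have
\[
\G_z\subset\G_x,\qquad \G'\cap\G_z=\G'\cap P^\ell=\G'\cap\G_x,\qquad \G'\G_z=\G'\G_x,
\]
because $N$ is a slice, $\G'$ is neat, and $m$ is constant on $s$, respectively. Hence $\G_z=\G_x$. So $\G_x$ acts trivially on $N\cap\rho^{-1}s$, and this set and its disjoint translates each map homeomorphically onto $\rho(N)\cap s$. Thus $\rho^{-1}s\to s$ is a covering on which the stratum is locally constant, and the triangulation is adapted.

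Theorem \ref{thm:general} now gives an atlas $\Ufrak$ with stacky homotopy type $|B\Wfrak_\G|$, as well as the last sentence of the theorem. Given two adapted semialgebraic triangulations, there is a third that is finer than both. So neither this homotopy type nor its map to $Y$ depends on our choices.

Finally, let $\Ufrak^\circ\subset\Ufrak$ be the restriction of the atlas to the open stratum. As $G^\ell$ is trivial, its charts $(\Star(\sigma),\G_\sigma)$ are orbifold charts of the stack $\G\bs\XX$. We have a commutative square of functors
\[
\begin{CD}
\Ufrak^\circ @>>> \Sfrak_\G\\
@VVV @VVV\\
\Ufrak @>>> \Wfrak_\G
\end{CD}
\]
whose top arrow is the composite $\Ufrak^\circ\to\Wfrak(\{G\})=\G\subset\Sfrak_\G$. Both horizontal arrows are homotopy equivalences, so the right hand arrow represents the inclusion $\G\bs\XX\subset\G\bs\XX^\bb$.
\end{proof}

\begin{lemma}\label{lemma:trace}
For $Q\le P$, the set $T:=M(E,K)\cap\XX(Q)$ is contractible.
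\end{lemma}
\begin{proof}
By \eqref{eqn:siegel} for $Q$, the set $T$ is homotopy equivalent to $\pi_Q^{-1}T$, which is the $Q^\ell$-saturation of $\pi_P^{-1}E\cap\Iscr_P^{-1}K$. The group $Q^\ell\subset P^\ell$ preserves each fiber of $\pi_P$, and $\Iscr_P$ is equivariant. So by \eqref{eqn:siegel} for $P$,
\[
\pi_Q^{-1}T\cong E\times K'\times R_u(P),\qquad\text{where } K':=Q^\ell K\subset C_P.
\]
The factors $E$ and $R_u(P)$ are contractible. The set $K'$ is open and nonempty, and $K'+C_P\subset K'$ because $Q^\ell$ acts linearly and preserves $C_P$. Fix $k\in K'$ and $c\in C_P$. For a compact $L\subset K'$, the translates $L+\lambda c$ with $\lambda\ge0$ stay in $K'$, and for large $\lambda$ they lie in the convex subset $k+C_P$ of $K'$. So every map from a sphere to $K'$ is null-homotopic. Being open in a vector space, $K'$ is then contractible.
\end{proof}

\begin{remark}
Although the proof does not need it, one can describe the class $|B\Wfrak_\G|\to Y$ without any atlas. The spaces $D_P:=\G^\ell_P\bs\bigcup_{Q\le P}\XX(Q)$ form a functor from $\Wfrak_\G$ to spaces over $Y$, and the geodesic retraction onto $\XX(P)$ shows that $D_P$ is contractible. Our charts admit natural maps $U_\sigma\to D_{f(\sigma)}$ over $Y$, so our class is $|B\Wfrak_\G|\simeq\hocolim_{\Wfrak_\G}D_P\to Y$. The chart attached in \cite{CL} to a chain with least element $P$ maps to $D_P$ in the same way. The two constructions therefore give the same homotopy type over $Y$.
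\end{remark}

\end{document}
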